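\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\im}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Branching and a critical angle for the nonlinear heat equation\\ in the complex plane of time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the periodic problem for $u_z=u_{xx}+u^2$ with complex time $z$ and arbitrary real initial data. A Harnack inequality in complex time and space shows that all solutions extend to one fixed sector. We deduce that the blow-up time of every non-constant solution is a branching singularity, and that it is the only singularity on the positive real axis. A universal derivative estimate excludes poles, essential singularities and algebraic branch points for non-constant solutions. We then prove that there is a critical angle in $(0,\pi/2)$. On rays of smaller positive angle all real data give global solutions, and on every ray of larger angle some real data blow up. In particular, arbitrarily small real data blow up for the quadratic Schr\"odinger equation, which disproves a conjecture of Cho, Okamoto and Sh\=oji. No computer assistance is used.
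\end{abstract}

{\bf Keywords:} nonlinear heat equation, complex time, branching singularity, global existence, differential Harnack inequality, quadratic Schr\"odinger equation

\section{Introduction}

Let $\T=\R/\Z$ and let $u_0$ be a real continuous function on $\T$. This paper concerns the Cauchy problem
\begin{equation}\label{eq:heat}
u_t=u_{xx}+u^2,\qquad u(0,x)=u_0(x),\qquad x\in\T .
\end{equation}
Its solution exists on a maximal interval $[0,T)$. When $T$ is finite, the supremum norm $\|u(t)\|$ diverges as $t\to T$, and $T$ is the \emph{blow-up time}. We refer to \cite{QS} for the real theory. The solution is analytic in time, so one may try to pass around $T$ by solving
\begin{equation}\label{eq:complex}
u_z=u_{xx}+u^2,\qquad z=t+\im s\in\C .
\end{equation}
On the ray $\Gamma_\theta=\{re^{\im\theta}:r\ge0\}$, $|\theta|\le\pi/2$, this reads
\begin{equation}\label{eq:ray}
u_r=e^{\im\theta}(u_{xx}+u^2),\qquad u|_{r=0}=u_0 ,
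\end{equation}
which is a nonlinear Schr\"odinger equation for $\theta=\pm\pi/2$.

The subject began with Masuda \cite{Ma1,Ma2}. For nearly constant data under the Neumann condition, he continued the solution above and below $T$ and showed that the two continuations agree only for constant data. This disagreement is what is meant by a \emph{branching singularity}. On the basis of computations for the periodic problem, Cho, Okamoto and Sh\=oji \cite{COS} made two conjectures.
\begin{itemize}
\item A solution that depends on $x$ has branching singularities, and no singularities of another kind.
\item For $\theta=\pm\pi/2$, problem \eqref{eq:ray} has a global solution for all real data, whatever their size.
\end{itemize}
Takayasu, Lessard, Jaquette and Okamoto \cite{TLJO} treated the single datum $u_0=50(1-\cos2\pi x)$ by rigorous numerics. They proved that it has a branching singularity in $(0.0116,0.0145)$, and that its solution is global and tends to zero on $\Gamma_\theta$ for $\theta=\pi/3,\pi/4,\pi/6,\pi/12$. Stuke \cite{St} proved branching around a real segment for the blow-up orbit on the fast unstable manifold of the positive Dirichlet equilibrium. Fasondini, King and Weideman \cite{FKW} integrated through the blow-up time numerically.

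The second conjecture is known for nearly constant data \cite{JLT}, while some complex data blow up \cite{J1}. Fiedler and Stuke \cite{FS} obtained Schr\"odinger blow-up from real data for the nonlinearity $6u^2-\lambda$, by an argument that needs $\lambda>0$. Jaquette \cite{J2} gave numerical evidence against the second conjecture. He proposed that the exceptional real data are exactly those on the strong stable manifold of zero,
\[
\cW=\{u_0\in C(\T;\R):\ T=\infty\text{ and }\|u(t)\|=O(e^{-\gamma t})\text{ for some }\gamma>0\}.
\]

Our first result extends the branching theorem of \cite{TLJO} from one datum to all data that blow up. Write $S_\theta=\{z\neq0:0<\arg z<\theta\}$.

\begin{thm}[Branching for all non-constant data]\label{thm:branching}
There is an absolute constant $\theta_0>0$ such that, for every $u_0\in C(\T;\R)$, the solution of \eqref{eq:heat} has a holomorphic continuation $u^+$ to $S_{\theta_0}$, and hence a continuation $u^-(z)=\overline{u^+(\bar z)}$ to the conjugate sector.
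\begin{itemize}
\item[(a)] If $u_0$ is not constant and $T<\infty$, then $u^+$ and $u^-$ extend holomorphically across $(T,\infty)$, and
\[
\Im u^+(t,x)>0>\Im u^-(t,x)\qquad\text{for all }t>T,\ x\in\T .
\]
\item[(b)] Suppose that a solution of \eqref{eq:complex}, not necessarily arising from real data, can be continued along all paths in a punctured disc about $z_0$ and has finitely many branches there. Then either it is holomorphic at $z_0$, or it equals $1/(z_0-z)$.
\end{itemize}
\end{thm}

Thus the first conjecture holds at the blow-up time and at every isolated singularity. We do not classify singular points that are not isolated. Our second result describes the rays on which all real data are global.

\begin{thm}[Global existence and the critical angle]\label{thm:GE}
There is an angle $\theta_*\in(0,\pi/2)$ with the following properties.
\begin{itemize}
\item[(a)] If $0<|\theta|<\theta_*$, then for every $u_0\in C(\T;\R)$ the solution of \eqref{eq:ray} is global and satisfies $\|u(re^{\im\theta})\|\le C_\theta/r$, where $C_\theta$ does not depend on $u_0$.
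\item[(b)] If $\theta_*<|\theta|\le\pi/2$, then the solution of \eqref{eq:ray} blows up in finite time for some real-valued analytic $u_0$.
\end{itemize}
\end{thm}

We do not compute $\theta_*$, so Theorem \ref{thm:GE} does not contain the four particular angles verified in \cite{TLJO}. The case $|\theta|=\pi/2$ holds in a stronger form. It disproves the second conjecture, and also shows that $\cW$ does not contain all exceptional data.

\begin{thm}[Schr\"odinger blow-up for small real data]\label{thm:NLS}
Let $\theta=\pm\pi/2$ and let $u$ solve \eqref{eq:heat} with $u_0\in\cW\setminus\{0\}$. There are arbitrarily large $t$ for which the solution of \eqref{eq:ray} with datum $u(t)$ blows up in finite time. For each $m$, every $C^m$ neighborhood of zero contains real-valued analytic data that blow up, both in $\cW$ and outside $\cW$.
\end{thm}

The proofs rest on two a priori estimates. The first is a complex counterpart of Hamilton's differential Harnack inequality for positive solutions of \eqref{eq:heat} \cite{Ha,CCK}. It builds on the invariant discs of Guo, Ninomiya, Shimojo and Yanagida \cite{GNSY}, which Stuke \cite{St} used on horizontal time paths. The second bounds $u_z$ for any solution in a disc. It is obtained by rescaling, as in \cite{Za,PQS}, from a Liouville theorem proved by the Wiman--Valiron method \cite{Hay}. For Theorem \ref{thm:NLS} we also use periodicity in imaginary time, an idea from \cite{St,FS}, and a resonance on $\cW$ that appears in the heuristic analysis of \cite{J2}.

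The paper is arranged as follows. Section \ref{sec:setting} collects the local theory. Sections \ref{sec:harnack} and \ref{sec:disc} prove the two estimates. Section \ref{sec:boundary} studies the boundary values of $u^+$ on the real axis, and Section \ref{sec:large} the behavior for large complex time. The main theorems are proved in Section \ref{sec:proofs}.

\section{Setting up the problem in complex time}\label{sec:setting}

A \emph{solution} on an open subset of $\C$ is a holomorphic map into the periodic $C^2$ functions that satisfies \eqref{eq:complex}. Throughout, we write $z=t+\im s$ and $u=a+\im b$. The equation is invariant under $u\mapsto\lambda^2u(\lambda^2z,\lambda x)$, $\lambda>0$. This scaling changes the period, and the results of Sections \ref{sec:setting}--\ref{sec:disc} hold for every period with the same constants.

We begin with a standard local result.

\begin{lem}\label{lem:local}
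Let $0<\vartheta<\pi/2$ and $\gamma\ge e^{1/4}(\cos\vartheta)^{-1/2}$. Let $\varphi$ be continuous, periodic and complex-valued, with $\|\varphi\|\le M$. The solution with datum $\varphi$ is holomorphic in $(z,x+\im y)$ and bounded by $2\gamma M$ on
\[
|\arg z|<\vartheta,\qquad 0<|z|<(4\gamma^2M)^{-1},\qquad y^2<t .
\]
It depends continuously on $\varphi$, and tends to $\varphi(x)$ uniformly as $z\to0$ in this set. For $\vartheta=\pi/3$ one may take $\gamma=2$.
\end{lem}

\begin{proof}
The kernel $G_z(w)=(4\pi z)^{-1/2}e^{-w^2/4z}$ satisfies $\|G_z(\cdot+\im y)\|_{L^1(\R)}=(|z|/t)^{1/2}e^{y^2/4t}\le\gamma$, and is an approximate identity as $z\to0$. Therefore Picard iteration for
\[
u(z,\cdot+\im y)=G_z(\cdot+\im y)*\varphi+z\int_0^1G_{(1-\sigma)z}\big(\cdot+\im(1-\sigma)y\big)*u(\sigma z,\cdot+\im\sigma y)^2\,d\sigma
\]
converges in the ball of radius $2\gamma M$. The iterates are holomorphic, as one sees by shifting the line of integration.
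\end{proof}

Consequently, for $|\theta|<\pi/2$ the solution of \eqref{eq:ray} is unique, continues as long as it is bounded, and depends continuously on $\theta$ and the datum. It is holomorphic in $z$ near each point with $r>0$, and solutions on neighboring rays continue one another. For $|\theta|=\pi/2$ we use only smooth data. Since $H^m$ is an algebra for $m\ge1$, the solution then exists locally, depends smoothly on the datum, and stays smooth as long as its supremum norm is bounded.

The next lemma is the invariance of discs from \cite{GNSY}.

\begin{lem}\label{lem:disc}
If $\Im\varphi>0$, the solution with datum $\varphi$ exists for all real $t\ge0$, and $b>0$.
\end{lem}

\begin{proof}
Choose $c>0$ so that $Q=b-c|u|^2$ is positive at $t=0$. Since $Q_t-Q_{xx}-2aQ=2c|u_x|^2$, it stays positive. Hence $b>0$ and $|u|<1/c$.
\end{proof}

\section{A Harnack inequality in a sector}\label{sec:harnack}

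In this section we construct the continuation $u^+$.

\begin{thm}\label{thm:harnack}
There are absolute constants $\theta_0,R,C>0$ such that, for every continuous periodic $\varphi$ with $\Im\varphi\ge0$, the solution with datum $\varphi$ extends to $S_{\theta_0}$ and satisfies there
\begin{equation}\label{eq:harnack}
b\ge s\Big(\frac{|u|^2}4-\frac{R^2}{t^2}\Big),\qquad |u|\le\frac5s,\qquad |u_x|\le Cs^{-3/2}.
\end{equation}
\end{thm}

Equation \eqref{eq:ray} has no maximum principle when $\theta\ne0$. We recover one by treating all smaller angles at once and making $x$ complex too. The choice of barrier is suggested by the fact that, for a real solution, $s^{-1}\Im u(t+\im s,x+\im Vs)$ tends to $u_t+Vu_x$, the expression in Hamilton's trace Harnack inequality.

\subsection{An algebraic inequality}

For $2\le\alpha<3$, $\xi\ge0$ and $a\in\R$, define
\begin{equation}\label{eq:defs}
k=k(\xi)=1+\frac{\xi^\alpha}{10},\quad f=a+2k',\quad D=f+4\xi k'',\quad M=\frac34a^2+\frac12\xi a+k .
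\end{equation}
With $d=\xi^{\alpha-1}/10\le k$ we have $f=a+2\alpha d$ and $D=a+2\alpha(2\alpha-1)d$. Since $k\ge\xi^2/10$, it follows that
\begin{equation}\label{eq:M}
M\ge\frac{a^2+k}{16},\qquad D\le|a|+30d\le500M .
\end{equation}

\begin{lem}\label{lem:algebra}
There are $\alpha\in(2,3)$ and $\delta\in(0,1)$ such that, whenever $f\ge0$ and $D>0$,
\begin{equation}\label{eq:algebra}
(1-\delta)\Big(\frac{M^2}D+\frac12\xi f^2\Big)\ge\frac12\xi a^2+2ak .
\end{equation}
\end{lem}

\begin{proof}
Put $q=\xi d=k-1$ and
\[
E=\tfrac12\xi(f^2-a^2)-2ak=2a\big((\alpha-1)q-1\big)+2\alpha^2qd .
\]
We first show that $M^2+DE>0$ when $\alpha=2$ and $f\ge0$. In this case $E=2qf-2a$, which settles $a\le0$. For $a>0$ let $X=\frac34a^2+\frac12\xi a$. Then
\[
-DE\le(1-q)\big(2a^2+\tfrac{12}5\xi a\big),\qquad M^2\ge4Xk=(1+q)(3a^2+2\xi a).
\]
These bounds suffice if $\xi\ge1$, because then $q\ge1/10$. They also suffice if $\xi<1$ and $a>2/5$. In the remaining case, $M^2\ge1+2X$ gives $M^2+DE\ge1-\frac12a^2-\frac75\xi a>0$.

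Now let $\xi\le4$. The expression $(1-\delta)M^2+D(E-\frac\delta2\xi f^2)$ is a quartic polynomial in $f$ with leading coefficient $\frac9{16}(1-\delta)$. Its coefficients are continuous in $(\xi,\alpha,\delta)$. By compactness it stays positive on $f\ge0$ when $(\alpha,\delta)$ is near $(2,0)$, which is \eqref{eq:algebra}.

Finally let $\xi\ge4$, so that $q\ge8/5$ and $\xi\le10d$. If $|a|\le d$, then $\frac12\xi f^2\ge\frac92qd$, while the right side of \eqref{eq:algebra} is at most $\frac{15}4qd$. So $\delta\le1/6$ suffices. If $|a|>d$, then \eqref{eq:M} and $a\ge-2\alpha d$ give
\[
\frac{M^2}D\ge\frac{|a|^3}{256\cdot31},\qquad \frac12\xi f^2\le245|a|^3,\qquad E\ge-2\alpha(\alpha-2)qd\ge-60(\alpha-2)|a|^3 .
\]
Again \eqref{eq:algebra} holds when $\alpha-2$ and $\delta$ are small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:harnack}}

Fix $\alpha$ and $\delta$ from Lemma \ref{lem:algebra} and put $R=10^5/\delta$. Let $\kappa=\tan\theta_0$, where $\kappa R\le1$ will be taken small. We may assume $\Im\varphi>0$, since the general case follows from the data $\varphi+\im\varepsilon$ and Vitali's theorem. By Lemma \ref{lem:disc}, $u$ then exists on the positive real axis with $b>0$.

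For $s>0$ and $u=u(t+\im s,x+\im y)$, define
\[
Z=b+s\Big(-\frac14|u|^2+\frac12\xi a+\rho^2k(\xi/\rho)\Big),\qquad V=\frac ys,\quad \xi=V^2,\quad \rho=\frac Rt .
\]
From $k(\xi)\ge\xi^2/10$ we get
\begin{equation}\label{eq:Zlow}
Z\ge b-s|u|^2 .
\end{equation}
Let $K_\tau=\{0<t\le\tau,\ 0\le s\le\kappa t,\ x\in\R,\ y^2\le s/400\}$. Let $\tau_*$ be the supremum of those $\tau$ for which $u$ extends holomorphically to a neighborhood of $K_\tau$ and $Z>0$ on $K_\tau\cap\{s>0\}$. Lemma \ref{lem:local} and \eqref{eq:Zlow} show that $\tau_*>0$.

\medskip\noindent\textbf{Step 1: a first zero of $Z$.}
For $t<\tau_*$, the inequality $Z>0$ at $y=0$ gives the first bound in \eqref{eq:harnack}. As $s\rho\le1$, it also gives $s|u|\le5$. For a point $z$ with $t\le\tau_*$ and $0<s\le\kappa t$, apply Lemma \ref{lem:local} from the time $(1-\frac s{200t})z$, where $\|u\|\le6/s$. Together with Cauchy's estimate, this shows that $u$ is holomorphic near $z$ and
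\begin{equation}\label{eq:strip}
|u|\le24/s,\qquad|u_x|\le Cs^{-3/2}\qquad\text{for }y^2\le s/400 .
\end{equation}
So it remains to prove $\tau_*=\infty$. Suppose not. Using Lemma \ref{lem:local} on the real axis as well, we see that $u$ is holomorphic near $K_{\tau_*}$. By \eqref{eq:Zlow}, $Z>0$ near $s=0$. Hence $Z\ge0$ on $K_{\tau_*}\cap\{s>0\}$, and $Z$ vanishes at a point with $t=\tau_*$ and $s>0$. All computations below are made at this point.

The function $Z$ scales like $u$, so we may assume $t=R$ and $\rho=1$. Then $s\le\kappa R$. We write $o(1)$ for quantities bounded by an absolute function of $\kappa R$ that tends to zero with $\kappa R$.

\medskip\noindent\textbf{Step 2: first derivatives in space.}
From $Z=0$ and \eqref{eq:strip} we get $k\le Cs^{-2}+Cs^{-1}\sqrt k$, and so $k\le Cs^{-2}$. Since $\alpha>2$, this implies $s\xi=o(1)$. In particular $y^2=s^2\xi<s/400$. Therefore $Z_x=Z_y=0$, and the Hessian of $Z$ in $(x,y)$ is nonnegative. We may also decrease $s$, or move $z$ towards the origin, without leaving $K_{\tau_*}$. Thus
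\begin{equation}\label{eq:contact}
g:=-Z_s\ge0,\qquad Z_t/s\le g/R .
\end{equation}

Put $p=u_x$ and $N=\frac12s\xi-\im-\frac12s\bar u$, so that the differential of $Z$ with respect to $u$ is $\Re(N\,du)$. The relation $Z=0$ gives
\begin{equation}\label{eq:N}
|N|^2=1+s^2\big(k+\tfrac14\xi^2\big),\quad \Re(Nu^2)=-2sak-\tfrac12s\xi|u|^2,\quad \Re(\im Nu^2)=|u|^2+2sbk .
\end{equation}
In the notation \eqref{eq:defs}, $Z_x=\Re(Np)$ and $Z_y=\Re(\im Np)+Vf$. Hence
\begin{equation}\label{eq:p}
Np=\im Vf,\qquad |p|^2=\frac{\xi f^2}{|N|^2},\qquad -V\Re p=\xi f\,\frac{1-sb/2}{|N|^2}.
\end{equation}
By \eqref{eq:strip} and \eqref{eq:p}, $2\alpha(k-1)=\xi(f-a)\le C(\xi^{1/2}s^{-3/2}+\xi s^{-1})$. We conclude that
\begin{equation}\label{eq:small}
s\xi=o(1),\qquad s^2k=o(1),\qquad 1\le|N|^2=1+o(1).
\end{equation}

\medskip\noindent\textbf{Step 3: second derivatives in space.}
Differentiating again, we find
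\begin{equation}\label{eq:hess}
\begin{gathered}
Z_{xx}=\Re(Nu_{xx})-\tfrac12s|p|^2,\qquad Z_{xy}=\Re(\im Nu_{xx})+V\Re p,\\
s(Z_{xx}+Z_{yy})=D-s^2|p|^2-2sV\Im p .
\end{gathered}
\end{equation}
We claim that $f\ge0$. If $y=0$, this follows from the last identity. If $y\ne0$, freeze $z$ and $\xi$ in the definition of $Z$ and let only the spatial argument of $u$ vary. The resulting function is superharmonic and periodic, and it is nonnegative on the two lines $\R\pm\im y$. It is therefore nonnegative between them, and its outward derivative at our zero is at most $0$. That derivative equals $-|V|f$, which proves the claim. Now \eqref{eq:p} and \eqref{eq:hess} give
\begin{equation}\label{eq:Zyy}
0\le sZ_{yy}\le(1+2s\xi)D .
\end{equation}

\medskip\noindent\textbf{Step 4: the derivative in $s$.}
At fixed $y$ we have
\[
Z_s=\Re\big(\im N(u_{xx}+u^2)\big)-\tfrac14|u|^2+\tfrac12\xi a+k-\xi f .
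\]
Let $\tilde M=M+\frac34b^2$, so that $\tilde M\ge(|u|^2+k)/16$. Substituting \eqref{eq:N}, \eqref{eq:p} and \eqref{eq:hess}, we obtain
\[
-Z_{xy}=g+\tilde M+2sbk+\xi f\Big(\frac{1-sb/2}{|N|^2}-1\Big).
\]
Here $\xi f\le\xi|u|+6k\le C\tilde M$. By \eqref{eq:small}, both $s\xi|u|^2$ and $sk|u|=(s\sqrt k)\sqrt k\,|u|$ are $o(1)\tilde M$. Hence $-Z_{xy}=g+(1+o(1))\tilde M>0$. Since $Z_{xx}Z_{yy}\ge Z_{xy}^2$, inequality \eqref{eq:Zyy} yields $D>0$ and
\begin{equation}\label{eq:H}
Z_{xx}/s\ge(1-o(1))H,\qquad H=(\tilde M+g)^2/D .
\end{equation}

\medskip\noindent\textbf{Step 5: the derivative in $t$.}
We have $Z_t=\Re(N(u_{xx}+u^2))-s(2k-\xi k')/R$ and $2k-\xi k'\le2$. By \eqref{eq:contact}, \eqref{eq:N} and \eqref{eq:hess},
\[
\frac{g+2}R\ge\frac{Z_{xx}}s+\frac12|p|^2-2ak-\frac12\xi a^2-\frac12\xi b^2 .
\]
The relation $Z=0$ gives $|b|\le Cs\tilde M$. Also $s^2\xi D\le s^2\xi|u|+30s^2k=o(1)$. Thus $\xi b^2=o(1)H$. We now fix $\kappa R$ small enough, and use \eqref{eq:p}, \eqref{eq:H}, Lemma \ref{lem:algebra} and \eqref{eq:M}:
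\[
\frac{g+2}R\ge\Big(1-\frac\delta2\Big)\Big(H+\frac12\xi f^2\Big)-2ak-\frac12\xi a^2\ge\frac\delta2H\ge\frac\delta2\Big(\frac1{8000}+\frac g{250}\Big).
\]
This contradicts $R=10^5/\delta$. Hence $\tau_*=\infty$. \hfill$\square$

\section{A universal estimate in a disc}\label{sec:disc}

The solutions in this section are arbitrary and complex-valued.

\begin{thm}\label{thm:universal}
There is an absolute constant $C$ such that every solution on a disc $|z-z_0|<d$ satisfies
\begin{equation}\label{eq:universal}
\|u_z(z_0)\|\le C\Big(\frac{\|u(z_0)\|}d+\frac1{d^2}\Big).
\end{equation}
\end{thm}

In particular, every entire solution is stationary; compare \cite{FS}. The proof uses the following Liouville theorem.

\begin{lem}\label{lem:liouville}
Let $\lambda\ge0$. Let $U(\zeta,y)$ be continuous on $\C\times\R$ and entire in $\zeta$, with $|U|\le Ce^{C|\zeta|}$. If $\lambda U_\zeta=U_{yy}+U^2$, then $U$ does not depend on $\zeta$.
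\end{lem}

\begin{proof}
Assume $U\not\equiv0$. By the three circles theorem, $B(\tau)=\log\sup\{|U(\zeta,y)|:|\zeta|=e^\tau,\ y\in\R\}$ is convex and nondecreasing. Let $\nu$ be its right derivative. If $\nu$ is bounded, then $U$ is a polynomial in $\zeta$. Its degree $n$ must be zero, since otherwise nothing cancels the term of order $\zeta^{2n}$ in $U^2$.

Suppose instead that $\nu\to\infty$. For large $\tau$ we have $0<\nu(\tau)\le B(\tau+1)\le Ce^\tau$. For each large $n$ there is $\sigma_n\ge n$ such that $\nu_n=\nu(\sigma_n)$ satisfies
\[
\nu(\sigma_n+2n/\nu_n)\le(1+1/n)\nu_n .
\]
Otherwise, iterating $\sigma\mapsto\sigma+2n/\nu(\sigma)$ would produce a bounded sequence on which $\nu$ is unbounded. Put $\tau_n=\sigma_n+n/\nu_n$ and $M_n=e^{B(\tau_n)}$. Choose $(\zeta_n,y_n)$ with $|\zeta_n|=e^{\tau_n}$ and $|U(\zeta_n,y_n)|\ge M_n/2$, and set
\[
W_n(w,y)=M_n^{-1}U\big(\zeta_ne^{w/\nu_n},\,y_n+M_n^{-1/2}y\big).
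\]
For $|w|\le n$ we have $|W_n|\le e^{\Re w+|w|/n}$, and
\[
\partial_y^2W_n+W_n^2=\frac{\lambda\nu_n}{M_n\zeta_n}e^{-w/\nu_n}\,\partial_wW_n .
\]
The coefficient on the right tends to zero. Cauchy's estimate bounds $\partial_wW_n$ locally, and the equation then bounds $\partial_y^2W_n$. So a subsequence converges locally uniformly to a function $W$, entire in $w$, with $|W|\le e^{\Re w}$, $W(0,0)\ne0$ and $W_{yy}+W^2=0$. By Liouville's theorem $W=e^wP(y)$. But $e^wP''+e^{2w}P^2=0$ for all $w$ forces $P=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
By scaling, let $z_0=0$ and $d=2$. Define a continuous function $\ell(z)\ge0$ by $\|u_z\|=\ell(\ell+\|u\|)$. It suffices to bound $\ell(0)$ by an absolute constant. Suppose that $\ell_n(0)\to\infty$ for some solutions $u_n$. Let $z_n$ maximize $(1-|z|)\ell_n(z)$ on $|z|\le1$, call the maximum $2L_n$, and put $m_n=\ell_n(z_n)$. Then $L_n\to\infty$, and $\ell_n\le2m_n$ on $|z-z_n|\le L_n/m_n$.

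Let $x_n$ maximize $|\partial_zu_n(z_n,\cdot)|$, and define
\[
N_n=m_n+\|u_n(z_n)\|,\qquad U_n(\zeta,y)=N_n^{-1}u_n\big(z_n+\zeta/m_n,\,x_n+N_n^{-1/2}y\big).
\]
Then $\|U_n(0)\|\le1$, $|\partial_\zeta U_n(0,0)|=1$, and $\|\partial_\zeta U_n\|\le4+2\|U_n\|$ for $|\zeta|\le L_n$. Gr\"onwall's inequality gives $\|U_n(\zeta)\|\le3e^{2|\zeta|}$ there. Moreover $(m_n/N_n)\partial_\zeta U_n=\partial_y^2U_n+U_n^2$, with $m_n/N_n\le1$. As above, a subsequence converges. Its limit satisfies $|U_\zeta(0,0)|=1$, contrary to Lemma \ref{lem:liouville}.
\end{proof}

\begin{cor}\label{cor:closed}
Let $u_n$ be solutions of period $1$ on a connected open set $\Omega$. If they converge in $C(\T)$ on a nonempty open subset of $\Omega$, then they converge to a solution on all of $\Omega$.
\end{cor}

\begin{proof}
Integrating \eqref{eq:universal} along paths shows that the sequence is locally bounded. Vitali's theorem gives locally uniform convergence in $C(\T)$, and the equation upgrades it to $C^2(\T)$.
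\end{proof}

\section{Boundary values on the real axis}\label{sec:boundary}

Let $u_0$ be real and let $u=u^+$ be given by Theorem \ref{thm:harnack}. Near any compact subinterval of $(0,\infty)$, the function $b+Ks$ is nonnegative and harmonic in $z\in S_{\theta_0}$ for a suitable constant $K$. By the Herglotz representation in half-discs, $\pi^{-1}b(t+\im s,x)\,dt$ converges weakly as $s\to0$ to a nonnegative measure $\mu_x$ on $(0,\infty)$. Its local mass is controlled by the value of $b+Ks$ at an interior point, and so is bounded uniformly in $x$. For a compact interval $I\subset(0,\infty)$, write
\begin{equation}\label{eq:cauchy}
u(z,x)=\int_I\frac{d\mu_x(\tau)}{\tau-z}+h_I(z,x).
\end{equation}
By reflection, $h_I$ extends holomorphically across the interior of $I$. It is locally bounded there, uniformly in $x$. Indeed $|h_I|\le C/|s|$, and we can apply the maximum principle to $(z-t_1)(z-t_2)h_I$ on a small disc with diameter $[t_1,t_2]$.

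The next lemma shows that only large atoms of $\mu_x$ can produce singularities. Put $\varepsilon_0=e^{-10}$.

\begin{lem}\label{lem:eps}
If $t_*>0$ and $\mu_{x_*}(\{t_*\})<\varepsilon_0$, then $u$ is bounded near $(t_*,x_*)$ in $S_{\theta_0}\times\T$.
\end{lem}

\begin{proof}
Take $I$ with $t_*$ in its interior. By \eqref{eq:cauchy}, uniformly in $x$,
\[
s\,b(t_*+\im s,x)=\int_I\frac{s^2\,d\mu_x(\tau)}{(\tau-t_*)^2+s^2}+O(s).
\]
At $x=x_*$ this tends to $\mu_{x_*}(\{t_*\})$. Fix a small $s_0>0$. By the continuity of $b(t_*+\im s_0,\cdot)$, we get $\mu_x([t_*-s_0,t_*+s_0])\le2\varepsilon_0$ for $x$ near $x_*$. Formula \eqref{eq:cauchy} for this interval gives $s|u|\le3\varepsilon_0$ near $(t_*,x_*)$.

Suppose that $|u(P_n)|\to\infty$ for points $P_n\to(t_*,x_*)$, and put $L_n=|u(P_n)|^{1/4}$. To a point $(z,x)$ with $|u(z,x)|=M$ attach the box
\[
|z'-z|\le L_n/M,\qquad \Im z'\ge\Im z,\qquad|x'-x|\le L_n/\sqrt M .
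\]
Starting from $P_n$, move to a point of the current box where $|u|>2M$, as long as one exists. The process stops, because $s$ never decreases and $|u|\le5/s$. The total displacement is $O(1/L_n)$. Let $(z_n,x_n)$ be the final point, and let $M_n=|u(z_n,x_n)|$. The solutions
\[
U_n(\zeta,y)=M_n^{-1}u\big(z_n+\zeta/M_n,\,x_n+y/\sqrt{M_n}\big)
\]
are bounded by $2$ for $\Im\zeta\ge0$ and $|\zeta|,|y|\le L_n$. Interior parabolic estimates on each horizontal line bound their derivatives. A subsequence therefore converges, locally uniformly on $\{\Im\zeta\ge0\}\times\R$, to a function $U$ that satisfies \eqref{eq:complex} and
\[
|U(0,0)|=1,\qquad\Im U\ge0,\qquad|U|\le3\varepsilon_0/\Im\zeta .
\]
By the Herglotz theorem, $U(\cdot,0)$ is the Cauchy transform of a nonnegative measure of finite mass $m>0$. Thus $\zeta U(\zeta,0)\to-m$ as $\zeta\to\infty$ nontangentially.

For $\ell>0$ let $\beta(t,y)=\Im U(t+\im\varepsilon_0\ell,y)$. This bounded nonnegative function solves $\beta_t=\beta_{yy}+2(\Re U)\beta$, with $|2\Re U|\le6/\ell$. Comparison with the heat equation from time $-\ell$, together with $G_{2\ell}\ge G_\ell/\sqrt2$, gives
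\[
\beta(\ell,0)\ge 2^{-1/2}e^{-18}\beta(0,0).
\]
On the other hand, $\beta(\ell,0)/\beta(0,0)\to\varepsilon_0^2/(1+\varepsilon_0^2)<e^{-20}$ as $\ell\to\infty$. This is a contradiction.
\end{proof}

Call $t>0$ \emph{regular} if $u^+$ extends to a solution in a disc about $t$. If $\mu_x(\{t\})<\varepsilon_0$ for all $x$, then $u^+$ is bounded in a half-disc about $t$, and so $t$ is regular by Lemma \ref{lem:local}.

\begin{cor}\label{cor:ae}
The regular times form an open set of full measure in $(0,\infty)$.
\end{cor}

\begin{proof}
If $t$ is not regular, then $b(t+\im s,x_*)\ge\varepsilon_0/s-C$ for some $x_*$ and all small $s$. By \eqref{eq:harnack}, $b\ge\varepsilon_0/(2s)$ on an $x$-interval of length $c\sqrt s$. Hence $\int_\T(b(t+\im s,x)+Ks)\,dx\to\infty$ as $s\to0$. By Fatou's theorem, a nonnegative harmonic function can behave in this way only on a null set of $t$.
\end{proof}

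\section{Behavior for large complex time}\label{sec:large}

\subsection{A resonance on the strong stable manifold}

The set $\cW$ contains nonzero data. To see this, let $\langle\cdot\rangle$ denote the spatial mean, and let $\psi\ne0$ be small and real with $\langle\psi\rangle=0$. The Lyapunov--Perron equation
\[
u(t)=e^{t\partial_x^2}\psi+\int_0^te^{(t-\tau)\partial_x^2}\big(u^2-\langle u^2\rangle\big)\,d\tau-\int_t^\infty\langle u^2\rangle\,d\tau
\]
is solved by contraction in the norm $\sup_te^t\|u(t)\|$, and $u(0)-\psi$ is constant.

\begin{prop}\label{prop:resonance}
If $u_0\in\cW\setminus\{0\}$, the solution does not extend to any half-plane $\Re z>t_0$.
\end{prop}

\begin{proof}
Suppose that it does.

\medskip\noindent\textbf{Step 1: boundedness.}
Assume that $\|u(z_n)\|=1/4$ with $\Re z_n\to\infty$. Theorem \ref{thm:universal} gives $\|u_{xx}+u^2\|\to0$ at these points. For $v=u-\langle u\rangle$ it follows that
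\[
\|v\|\le\|u_{xx}\|\le\tfrac1{16}+o(1),\qquad \langle u\rangle^2+\langle v^2\rangle=\langle u^2\rangle=o(1).
\]
Hence $\|u(z_n)\|\le1/8+o(1)$, which is absurd. Since $u\to0$ on the real axis, connectedness gives $\|u\|<1/4$ on some half-plane $\Re z\ge t_1$.

\medskip\noindent\textbf{Step 2: periodicity.}
Rescale so that the spatial period is $2\pi$. If $F$ is bounded and holomorphic for $\Re z\ge t_1$, and is $O(e^{-\beta t})$ on the real axis, then
\begin{equation}\label{eq:PL}
\|F(z)\|\le e^{-\beta(t-t_1)}\sup\|F\| .
\end{equation}
This holds in any Banach space, by the Phragm\'en--Lindel\"of principle applied to $e^{\beta z}F$, first in the two quadrants and then in the half-plane. In particular $\|u(z)\|=O(e^{-\gamma t})$ uniformly in $s$.

The function $w(z)=u(z+2\pi\im)-u(z)$ solves $w_z=w_{xx}+Qw$ with $\|Q\|=O(e^{-\gamma t})$. Suppose that $\|w\|_{L^2}=O(e^{-\beta t})$ uniformly in $s$, as is true for $\beta=0$. Choose a non-integer $\beta'\in[\beta+\gamma/2,\beta+\gamma]$. For $j^2<\beta'$, the Fourier coefficient $\hat w_j$ satisfies $(e^{j^2z}\hat w_j)'=O(e^{(j^2-\beta')t})$. Hence, for a constant $\ell_j$ and uniformly in $s$,
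\[
e^{j^2z}\hat w_j(z)=\ell_j+O\big(e^{(j^2-\beta')t}\big).
\]
Average this over the points $z+2\pi\im n$, $0\le n<N$. The left side telescopes and tends to zero as $N\to\infty$. Letting $t\to\infty$ then gives $\ell_j=0$. By Duhamel's formula, the modes with $j^2>\beta'$ together contribute $O(e^{-\beta't})$ in $L^2$ on the real axis. So \eqref{eq:PL} lets us replace $\beta$ by $\beta'$. Repeating this, we obtain \eqref{eq:PL} for $w$ with arbitrarily large $\beta$, and thus $w=0$.

\medskip\noindent\textbf{Step 3: the resonance.}
We can now write $u=\sum_{n\ge1}\sum_{j\in\Z}c_{n,j}e^{-nz+\im jx}$, with $c_{n,-j}=\overline{c_{n,j}}$ and
\begin{equation}\label{eq:rec}
(j^2-n)c_{n,j}=\sum_{n_1+n_2=n,\ j_1+j_2=j}c_{n_1,j_1}c_{n_2,j_2}.
\end{equation}
Not all coefficients vanish, by analyticity in time. The smallest $n$ that occurs is a square $k^2$, and only $j=\pm k$ occur with it. After a translation in $x$ we have $c_{k^2,\pm k}=A>0$. By induction on $n$, a coefficient $c_{n,j}$ can be nonzero only if
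\[
(n,j)=(j_1^2+\dots+j_l^2,\ j_1+\dots+j_l)\quad\text{for some integers with }|j_i|\ge k .
\]
Consider such a representation of $(4k^2,2k)$ with $l\ge2$. The case $l=2$ would require $j_1j_2=0$. The case $l=3$ would require $\sum1/j_i=0$, which forces some $|j_i|\ge2k$ and hence $n>4k^2$. The only possibility is therefore $(k,k,k,-k)$, up to order. So only partial sums of this list enter \eqref{eq:rec} at $(4k^2,2k)$, and the same is true of the equations that determine those terms. We find in turn
\[
c_{2k^2,0}=-\frac{A^2}{k^2},\qquad c_{2k^2,2k}=\frac{A^2}{2k^2},\qquad c_{3k^2,k}=\frac{A^3}{2k^4},\qquad c_{3k^2,3k}=\frac{A^3}{6k^4}.
\]
At $(4k^2,2k)$ the left side of \eqref{eq:rec} is zero, while the right side is
\[
2\big(Ac_{3k^2,k}+Ac_{3k^2,3k}+c_{2k^2,0}\,c_{2k^2,2k}\big)=\frac{A^4}{3k^4}\ne0 .\qedhere
\]
\end{proof}

\subsection{Absence of distant singularities in smaller sectors}

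Put $\theta_1=\theta_0/2$. The next lemma prevents singularities from arriving from infinity when the datum is varied.

\begin{lem}\label{lem:far}
Let $\theta_0<\theta'<\pi/2$. There is $L>0$ such that, for every real $u_0$, the solution $u^+$ continues to a neighborhood of
\[
\Omega_L=\{Le^{\im\theta_1}+re^{\im\vartheta}:r\ge0,\ \theta_1\le\vartheta\le\theta'\}.
\]
\end{lem}

\begin{proof}
Solve the equation along the rays that issue from the vertex of $\Omega_L$. It suffices to show that the bound $s\|u\|<6$, valid at the vertex, persists. Suppose that it fails for a sequence $L\to\infty$ and some data. Let $\ell>L$ be the smallest value of $|z|$ at which equality occurs, and let $\Lambda$ be the arc $\Omega_L\cap\{|z|=\ell\}$.

On any segment with direction in $[0,\theta']$, integration by parts and Poincar\'e's inequality give
\[
\frac d{dr}\|u_x\|_{L^2}^2\le2\big(2\|u\|-4\pi^2\cos\theta'\big)\|u_x\|_{L^2}^2 .
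\]
The broken line from $\frac L2e^{\im\theta_1}$ through the vertex to a point of $\Lambda$ has length at least $\ell/2$, and $\|u\|=O(1/L)$ along it. With \eqref{eq:harnack} this gives $\|u_x\|_{L^2}=O(e^{-c\ell})$ on $\Lambda$. Using rays from the origin, we get such a bound also at the points $\ell\zeta$, locally uniformly for $\zeta\in S_{\theta_0}$.

It follows that $U_\ell(\zeta)=\ell\langle u(\ell\zeta)\rangle$ satisfies $U_\ell'=U_\ell^2+o(1)$, both on $\Lambda/\ell$ and locally in $S_{\theta_0}$. By \eqref{eq:harnack}, a subsequence converges in $S_{\theta_0}$ to a function $U$ with $U'=U^2$ and $\Im U\ge-R^2\Im\zeta/(\Re\zeta)^2$. Thus $U=0$ or $U=1/(\zeta_0-\zeta)$, and letting $\Im\zeta\to0$ shows that $\Im\zeta_0\le0$. In either case $|U|\le1/\Im\zeta$ in the upper half-plane. The arc $\Lambda/\ell$ starts at $e^{\im\theta_1}$, so continuous dependence for the ordinary differential equation gives $U_\ell-U\to0$ uniformly on it. Hence $s\|u\|\le1+o(1)$ on $\Lambda$, a contradiction.
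\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:branching}}

Theorem \ref{thm:harnack} provides $u^+$. We prove (b) first, with $z_0=0$.

Theorem \ref{thm:universal} gives $\|u_z\|\le C(\|u\|/|z|+|z|^{-2})$ on each branch near $0$. Integrating along radii, we get $\|u\|=O(|z|^{-N})$ for some $N$. So $u$ has a Laurent expansion in some root $z^{1/n}$, with $C^2$ coefficients and finitely many negative powers. If there are none, then $u$ is bounded, and Lemma \ref{lem:local}, applied from a point slightly to the left of $0$, shows that $u$ is holomorphic at $0$.

Otherwise let $c(x)z^\sigma$, $\sigma<0$, be the leading term. The terms of lowest order in $u_z$ and $u^2$ are $\sigma cz^{\sigma-1}$ and $c^2z^{2\sigma}$, and $u_{xx}$ is of higher order than both. Hence $\sigma=-1$ and $c^2=-c$, so $c\equiv-1$ by continuity. Now $v=u+1/z$ solves $v_z=v_{xx}-2v/z+v^2$. A leading term $\tilde c(x)z^\sigma$ of $v$ would have $\sigma>-1$ and $(\sigma+2)\tilde c=0$. Therefore $v=0$, which proves (b).

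We turn to (a). Suppose that $t_1$ is regular and $u^+(t_1)$ is not real. By \eqref{eq:harnack} we have $b(t_1,\cdot)\ge0$. The strong maximum principle for $b_t=b_{xx}+2ab$ makes $b$ positive immediately after $t_1$. By Lemma \ref{lem:disc} and the identity theorem, every $t>t_1$ is then regular, with $b>0$. So it suffices to find such times $t_1$ arbitrarily close to $T$.

Assume, to the contrary, that $u^+(t)$ is real at every regular $t\in(T,T')$. Decrease $T'$ so that the measure at $x=0$ satisfies $\mu_0((T,T'))<\varepsilon_0$. By Lemma \ref{lem:eps}, $u^+(\cdot,0)$ is bounded near every point of $(T,T')$. By Corollary \ref{cor:ae}, its boundary values there are real almost everywhere. Dominated convergence gives $\mu_0((T,T'))=0$.

Take regular times $t_2<t_3$ in $(T,T')$, and put $I=[t_2,t_3]$ and $m(x)=\mu_x(I)$. The functions $u^+$ and $u^-$ join to form a single solution $u$ near the boundary $\gamma$ of a thin rectangle whose vertical sides pass through $t_2$ and $t_3$. All $\mu_x$ vanish on a fixed neighborhood of these two points. Write \eqref{eq:cauchy} as $u=F+h_I$. Then $h_I$ is holomorphic inside and on $\gamma$, and bounded uniformly in $x$. Since $F^2=O(z^{-2})$ at infinity, $\oint_\gamma F^2\,dz=0$. Consequently
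\[
\oint_\gamma u\,dz=-2\pi\im\,m,\qquad\oint_\gamma u^2\,dz=-4\pi\im\int_Ih_I\,d\mu_x .
\]
Thus $m\in C^2$, and integrating \eqref{eq:complex} over $\gamma$ yields
\[
m''=-2\int_Ih_I\,d\mu_x,\qquad\text{so that}\qquad|m''|\le Cm .
\]
As $m\ge0$ and $m(0)=0$, we also have $m'(0)=0$. Gr\"onwall's inequality gives $m\equiv0$.

Hence every $\mu_x$ vanishes on $(T,T')$, so all times in this interval are regular and $u^+$ is real there. This makes $u$ single-valued in a punctured disc about $T$. It is not holomorphic at $T$, so (b) gives $u=1/(T-z)$. Then $u_0$ is constant, a contradiction. \hfill$\square$

\begin{rem}
For $u_0=50(1-\cos2\pi x)$, the upper bound $0.0145$ of \cite{TLJO} for the branching time can be lowered. With $c=1-\pi^2/50$, the function $Q=u_t-cu^2$ equals $\frac{\pi^2}{50}(u_0-100)^2$ at $t=0$ and solves $Q_t-Q_{xx}-2uQ=2cu_x^2$. Thus $u_t\ge cu^2$, and evaluating at $x=1/2$ gives $T\le1/(100-2\pi^2)<0.0125$.
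\end{rem}

\subsection{Proof of Theorem \ref{thm:NLS}}

By conjugation we may take $\theta=\pi/2$. Let $u$ be any global real solution of \eqref{eq:heat}. Suppose that, for every $t>t_0$, the solution of
\[
v_s=\im(v_{xx}+v^2),\qquad v(t,0)=u(t),
\]
exists for all $s\ge0$. Then $v$ is smooth in $(t,s)$. The functions $v_t$ and $-\im v_s$ both solve $h_s=\im(h_{xx}+2vh)$ and agree at $s=0$, so they agree everywhere. Thus $v$ is holomorphic in $t+\im s$, and reflection extends $u$ to the half-plane $\Re z>t_0$.

For $u_0\in\cW\setminus\{0\}$ this contradicts Proposition \ref{prop:resonance}, whatever the value of $t_0$. This proves the first assertion. The data $u(t)$ lie in $\cW$, are analytic, and tend to zero in every $C^m$ by Lemma \ref{lem:local}.

Next let $u^\varepsilon$ solve \eqref{eq:heat} with datum $u_0-\varepsilon$, $\varepsilon>0$. By comparison $-1/t\le u^\varepsilon\le u$. So $u^\varepsilon$ is global and tends to zero in every $C^m$, uniformly in $\varepsilon$. The difference $w=u-u^\varepsilon$ solves $w_t=w_{xx}+(u+u^\varepsilon)w$, and hence
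\[
w\ge\varepsilon\exp\Big(-\int_0^t\|u+u^\varepsilon\|\,d\tau\Big).
\]
Since $w\to0$, the solution $u^\varepsilon$ cannot decay exponentially, and no $u^\varepsilon(t)$ lies in $\cW$. If all $u^\varepsilon$ extended to $\Re z>t_0$, so would $u$, by Corollary \ref{cor:closed}. By the first paragraph, some datum $u^\varepsilon(t)$ with $t>t_0$ therefore blows up. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:GE}}

We may assume $\theta>0$. Let $\theta_*$ be the supremum of the angles $\theta\le\pi/2$ such that the solutions for all real data extend to $S_\theta$. Theorem \ref{thm:harnack} gives $\theta_*\ge\theta_0$. Proposition \ref{prop:resonance} and reflection give $\theta_*<\pi/2$.

For $\theta<\theta_*$ every solution is global on $\Gamma_\theta$. If $\theta\le\theta_1$, the bound in (a) is contained in \eqref{eq:harnack}. If $\theta>\theta_1$, integrate \eqref{eq:universal} along the circular arc from $re^{\im\theta_1}$ to $re^{\im\theta}$, whose distance from $\partial S_{\theta_*}$ is at least $c_\theta r$. This proves (a).

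Part (b) for $\theta=\pi/2$ is contained in Theorem \ref{thm:NLS}, so let $\theta_*<\theta<\pi/2$. For some real datum $\varphi$, the solution does not extend to $S_\theta$. By Corollary \ref{cor:closed} and density, we may take $\varphi$ to be a trigonometric polynomial. Suppose that all the data $\lambda\varphi$, $0\le\lambda\le1$, give global solutions on $\Gamma_\theta$. Let $J$ be the set of $\lambda\in[0,1]$ for which the solution extends to $S_\theta$. It contains $0$, and it is closed by Corollary \ref{cor:closed}.

We show that $J$ is open. Take $\Omega_L$ from Lemma \ref{lem:far} with $\theta'\in(\theta,\pi/2)$. For large $L'$, the sector $\theta_1\le\arg z\le\theta$ is covered by $\Omega_L$ and its own part $\Delta$ on which $|z|\le L'$. If $\lambda_0\in J$, the solution exists on all rays of this closed sector. By continuous dependence and compactness, the solution exists on $\Delta$ for all $\lambda$ near $\lambda_0$. It agrees with the continuation to $\Omega_L$, because $\Delta\cap\Omega_L$ is convex and contains a segment of $\Gamma_{\theta_1}$. Together with $u^+$ on $S_{\theta_0}$, this shows $\lambda\in J$.

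Hence $1\in J$, contrary to the choice of $\varphi$. So some $\lambda\varphi$ blows up on $\Gamma_\theta$. \hfill$\square$

\section*{Conclusion}

We have shown that branching at the blow-up time needs no hypothesis beyond non-constancy, and that a non-constant solution has no pole, essential singularity or algebraic branch point. Global existence for all real data holds on rays of small nonzero angle, fails beyond a critical angle, and fails for the Schr\"odinger equation even for small data.

Several questions remain. We do not know the value of $\theta_*$, or what happens on the critical ray. We have not decided whether singular points can be isolated at all for a non-constant solution, or whether they always lie on natural boundaries. It also remains open whether every nonzero datum in $\cW$ blows up under the Schr\"odinger flow, and whether the datum $50(1-\cos2\pi x)$ is global on every ray with $0<|\theta|\le\pi/2$.

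\end{document}
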